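\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\A{\mathbb A}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\fa{\mathfrak a}\def\ia{i\mathfrak a^*}
\def\Gb{\overline G}\def\Tb{\overline T}
\def\GL{\mathrm{GL}}\def\GSp{\mathrm{GSp}}\def\Kl{\mathrm{Kl}}
\def\cC{\mathcal C}\def\cT{\mathcal T}\def\cE{\mathcal E}
\def\cN{\mathcal N}\def\cM{\mathcal M}\def\cG{\mathscr G}\def\cH{\mathscr H}
\def\eps{\epsilon}\def\fin{\mathrm{fin}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

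\title[Test functions in the Kuznetsov formula]{The optimal class of test functions in the Kuznetsov formula on $\GSp_4$ and other split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where the test function of the spherical Kuznetsov formula has to be holomorphic. For $\GSp_4$, and for every split reductive group over $\Q$ with connected centre, we prove that the formula holds with absolute convergence for functions holomorphic in a Weyl invariant convex open tube whose base contains $\rho/2$. In any other such tube absolute convergence fails in general. Our decay exponents are also optimal. We further remove the auxiliary Whittaker factors from the spectral side, and we bound the resulting integral transforms uniformly in the moduli, the indices and the spectral parameter. All results are unconditional.
\end{abstract}

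\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the class of test functions for which the Kuznetsov formula is valid in higher rank. Our model is the case of $\GL_2$. There the formula expresses the spectral average of
$$\frac{h(t_u)}{\cosh(\pi t_u)}\,a_m(u)\overline{a_n(u)}$$
as a diagonal term plus a series of Kloosterman sums. Kuznetsov~\cite{Ku} proved it for even functions $h$ that are holomorphic and $O((1+|t|)^{-2-\eps})$ in the strip $|\Im t|<\frac12+\eps$, and Yoshida~\cite{Yo} narrowed the strip to $|\Im t|<\frac14+\eps$; see also~\cite{KL}. The number $2$ is the dimension of the upper half-plane, and the number $\frac14$ comes from Weil's bound.

Comtat~\cite[\S6]{Co} established a Kuznetsov formula for $\GSp_4$, with level, central character and Hecke eigenvalues. It differs from the classical one in three respects. First, the test function $k$ has to be of Paley--Wiener type, which excludes even a Gaussian. Second, the actual spectral weight is not $k(\nu)$ but $k(\nu)W_{-\nu}(t_1)W_\nu(t_2)$, where $W_\nu$ is the Whittaker function and $t_1,t_2$ are auxiliary points. Third, the geometric side involves iterated integrals, which are simplified only under Buttcane's interchange of integrals conjecture.

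Our main result, Theorem~\ref{Main}, is a counterpart of the theorem of Kuznetsov and Yoshida. We work with any split reductive group over $\Q$ with connected centre, and with arbitrary data at the finite places. Let $r$ be the semisimple rank, $d$ the dimension of the symmetric space, $\rho$ the half-sum of the positive roots, and $\cC$ the interior of the convex hull of the Weyl orbit of $\rho$. For $\GSp_4$ we have $r=2$ and $d=6$. We prove the following.
\begin{enumerate}
\item Comtat's formula holds, and both sides converge absolutely, for every Weyl invariant function $k$ that is holomorphic and $O((1+|\nu|)^{-r-\eps})$ in the tube $\Re\nu\in(\frac12+\eps)\cC$.
\item The factors $W_{-\nu}(t_1)W_\nu(t_2)$ can be removed. The spectral weight may be any invariant function that is holomorphic in the same tube and satisfies an integrability condition. In the classical normalisation the bound $O((1+|\nu|)^{-d-\eps})$ suffices.
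\item The constants $\frac12$, $r$ and $d$ are optimal, and so is the shape of the tube. Provided that some Kloosterman sum of the long Weyl element is non-zero, an invariant convex open set can serve as the base of the tube \emph{if and only if it contains $\rho/2$} (Theorem~\ref{Sharp}).
\item The transforms on the geometric side satisfy the bound~\eqref{Hbound}, which is uniform in the moduli, the indices and the test function, also near the walls of the Weyl chambers. It gives Kuznetsov's mean value theorem in every rank, with a sharp cut-off at height $T$, a main term of order $T^d$ and an error $O(T^{d-1})$ (Corollary~\ref{MeanValue}).
\end{enumerate}
Optimality refers here to absolute convergence, and we do not consider other summation methods. The mean value in (4) includes the continuous spectrum. We neither use nor prove the interchange of integrals conjecture: our transforms are given by absolutely convergent integrals, and are estimated without Bessel kernels.

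Let us compare this with earlier work. On $\GL_3$, Buttcane~\cite{Bu1} obtained a formula with an arbitrary rapidly decreasing weight by computing the kernels explicitly. The tube in his formula, as stated in~\cite{BB}, is the same as ours. On $\GL_3$ our bound~\eqref{Hbound} leads to the same truncation of the moduli as~\cite[Lemma 9]{BB}. The Bessel kernels of $\GL_4$ were constructed in~\cite{Bu2}, and integral representations for those of $\GL_n$ are studied by Kim~\cite{Kim}. On $\GSp_4$, Comtat, Lesesvre and Man~\cite{CLM} analysed the transforms of particular families of test functions in full level, and deduced among other things the order of magnitude in the weighted local Weyl law. Goldfeld, Stade and Woodbury~\cite{GSW} obtained an orthogonality relation for cusp forms on $\GL_n$ with a particular Gaussian weight, conditionally when $n>5$.

The proof has an arithmetic and an analytic part. On the arithmetic side, the Gindikin--Karpelevich formula gives the trivial bound for Kloosterman sums, in the spirit of D\k{a}browski and Reeder~\cite{DR}. This bound is good enough for all local sums except those attached to a simple coroot, and these are classical Kloosterman or Ramanujan sums. On the analytic side, Schur's test reduces the problem to weighted $L^2$ bounds for the inverse Whittaker transform. We cut the test function into pieces of exponential type, as Anker~\cite{An} did for the spherical transform. Each piece is bounded by the Plancherel theorem, and its support is located by the contour shift used by Helgason and Gangolli for the Paley--Wiener theorem. (A related observation on the vanishing of Kuznetsov transforms is attributed to Min Lee in~\cite{Bu2}.) The weights have to decay exponentially, and we arrange this with Gamma factors like those of Goldfeld and Kontorovich~\cite{GK}. The main new step is to expand these Gamma factors, root by root, in $K$-Bessel functions. This removes their poles, and it replaces all explicit information on Whittaker functions of higher rank.

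\section{Generalities}

\subsection{Groups and measures}
Let $G$ be a split reductive group over $\Q$ whose centre $Z$ is a torus, for instance $\GSp_{2n}$, $\GL_n$ or an adjoint group. Put $\Gb=G/Z$, and let $r\ge1$ be its rank. Fix a Chevalley model and a pinning. We write $\Tb$ for the maximal torus of $\Gb$, $U$ for the maximal unipotent subgroup, $x_\alpha$ for the root homomorphisms, $\Delta$ for the set of simple roots, and $\Omega$ for the Weyl group. Elements of $\Omega$ are represented by products of the standard lifts of the simple reflections along reduced words. The long element is $\sigma_0$. For $I\subset\Delta$, let $\sigma_I$ and $\rho_I$ be the long element and the half-sum of positive roots of the subsystem spanned by $I$. Put $\rho^I=\rho-\rho_I=\frac12(\rho+\sigma_I\rho)$.

Let $G_\infty$ be the identity component of $\Gb(\R)$. Its Iwasawa decomposition is $G_\infty=U(\R)AK$, and we write $x\in U(\R)a(x)K$. Put $\fa=\operatorname{Lie}A$ and $d=\dim G_\infty/K$. We fix an invariant inner product on $\fa^*$ and extend it to a bilinear form $\scal{\cdot}{\cdot}$ on $\fa^*_\C$. We write
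$$\nu=\xi+\tau\quad(\xi\in\fa^*,\ \tau\in\ia),\qquad \nu_\alpha=\nu(\alpha^\vee),\qquad a^\nu=e^{\nu(\log a)}.$$
For $y\in\Tb(\R)$, define $|y|\in A$ by $|y|^\alpha=|y^\alpha|$. The same notation is used at a prime $p$, with $K_p=\Gb(\Z_p)$ and the $p$-adic absolute value.

Root groups carry the standard additive measures, maximal compact subgroups have volume one, and $dx=a^{-2\rho}du\,da\,d\kappa$ for $x=ua\kappa$. The measure on $\ia$ is dual to $da$. Put $U_\sigma=U\cap\sigma^{-1}U\sigma$. At every place $v$ we have the {\bf Gindikin--Karpelevich formula}~\cite{La}
\begin{equation}\label{GKf}
\int_{U_\sigma(\Q_v)\backslash U(\Q_v)}a(\sigma ux)^{\rho+\eta}du=a(x)^{\rho+\sigma^{-1}\eta}\prod_{\alpha>0,\ \sigma^{-1}\alpha<0}\frac{\zeta_v(\eta_\alpha)}{\zeta_v(1+\eta_\alpha)},
\end{equation}
provided that the numbers $\eta_\alpha$ in the product are positive. Here $\zeta_p(z)=(1-p^{-z})^{-1}$ and $\zeta_\infty(z)=\Gamma_\R(z)=\pi^{-z/2}\Gamma(z/2)$.

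Let $\theta$ be the standard character of $\A/\Q$. For $m\in(\Q^\times)^\Delta$, the {\bf generic character} $\psi_m$ of $U(\A)$ is defined by $\psi_m(x_\alpha(z))=\theta(m_\alpha z)$ for $\alpha\in\Delta$. We define $|m|\in A$ by $|m|^\alpha=|m_\alpha|$.

\subsection{Functions on tubes}
Let $\cC$ be the interior of the convex hull of $\Omega\rho$. For $H\in\fa$ put
$$\|H\|=\sup_{\xi\in\cC}\xi(H)=\frac12\sum_{\alpha>0}|\alpha(H)|.$$
For $\delta>0$ let $\cT_\delta=\delta\cC+\ia$. For a function $k$ on $\cT_\delta$ we set
$$k^\sharp(\tau)=\sup_{\xi\in\delta\cC}|k(\xi+\tau)|,\qquad k^*(\nu)=\overline{k(-\bar\nu)}.$$
``Invariant'' always means $\Omega$-invariant, and to symmetrise is to average over $\Omega$. A {\bf Paley--Wiener function} is an invariant function of the form $\int_\fa\chi(H)e^{\nu(H)}dH$ with $\chi\in C_c^\infty(\fa)$. By~\cite[Ch.~IV, Theorem 7.1]{He}, these are exactly the spherical transforms $\tilde f(\nu)=\int f\phi_{-\nu}$ of the functions $f\in C_c^\infty(K\backslash G_\infty/K)$, where $\phi_\nu(x)=\int_Ka(\kappa x)^{\rho+\nu}d\kappa$.

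\begin{lemma}\label{Pieces}
Let $k$ be holomorphic and rapidly decreasing on $\cT_\delta$. Then $k=\sum_Yk_Y$, where $Y$ runs over a fixed lattice in $\fa$, the $k_Y$ are entire, and for every $B$
\begin{equation}\label{kY}
k_Y(\xi+\tau)\ll_B e^{-\delta\|Y\|+\xi(Y)+C|\xi|}\int_{\ia}k^\sharp(\tau')(1+|\tau-\tau'|)^{-B}d\tau'.
\end{equation}
The constant $C$ depends only on $G$.
\end{lemma}
\begin{proof}
Write $k(\nu)=\int\check k(H)e^{\nu(H)}dH$. Choose $\chi\in C_c^\infty(\fa)$ with $\sum_Y\chi(H-Y)=1$, and put $k_Y(\nu)=\int\check k(H)\chi(H-Y)e^{\nu(H)}dH$. With $\hat\chi(\nu)=\int\chi(H)e^{\nu(H)}dH$, we have for each $\xi_0\in\delta\cC$
$$k_Y(\nu)=\int_{\ia}k(\xi_0+\tau')e^{(\nu-\xi_0-\tau')(Y)}\hat\chi(\nu-\xi_0-\tau')d\tau'.$$
Take absolute values and let $\xi_0(Y)$ tend to $\delta\|Y\|$.
\end{proof}

Put $e_j(\nu)=e^{\scal\nu\nu/j}$ for $j\ge1$. These Gaussians are uniformly bounded on $\cT_\delta$ and tend to $1$. Applying the lemma to $ke_j$, truncating the sum and symmetrising, we obtain the following.

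\begin{corollary}\label{Approx}
Let $k$ be invariant, holomorphic and $O((1+|\nu|)^{-B})$ on $\cT_\delta$, where $B\ge0$, and let $\delta'<\delta$. Then $k$ is the locally uniform limit on $\cT_{\delta'}$ of Paley--Wiener functions that are uniformly $O((1+|\nu|)^{-B})$ there.
\end{corollary}

Fix $R$ such that $R\ge3+|\xi|$ and $R\ge 3+|\xi_\alpha|$ for all $\xi\in\delta\cC$ and all roots $\alpha$. Define
$$\cE(\xi+\tau)=\exp\Big(-\frac\pi4\sum_{\alpha>0}|\tau_\alpha|\Big),\qquad E(\nu)=\exp\Big(-\frac\pi4\sum_{\alpha>0}\sqrt{R^2-\nu_\alpha^2}\Big).$$
The function $E=E^*$ is invariant and holomorphic on $\cT_\delta$, and $|E|\asymp\cE$ there. For dominant $\eta\in\fa^*$ put $\eta^*=-\sigma_0\eta$ and
$$b_\eta(\tau)=\max_{\sigma\in\Omega}\prod_{\alpha>0}(1+|(\sigma\tau)_\alpha|)^{1-\eta_\alpha}.$$
Then $b_{\eta^*}=b_\eta\le b_0$ and $b_\eta(\tau)\ll b_\eta(\tau')(1+|\tau-\tau'|)^{O(1)}$.

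\begin{definition}
For invariant holomorphic functions $g,h$ on $\cT_\delta$ put
$$\cN_\eta(g)=\int_{\ia}g^\sharp\,\cE^{-1}b_\eta^{1/2}\,d\tau,\qquad \cM_\eta(h)=\int_{\ia}h^\sharp\,\cE^{-2}b_\eta\,d\tau.$$
Let $\cG_\delta$ be the space of $g$ with $\cN_0(g)<\infty$, and $\cH_\delta$ the space of $h$ with $\cM_0(h)<\infty$.
\end{definition}

By the mean value property, a function $g\in\cG_\delta$ is $O(\cE b_0^{-1/2})$ on every smaller tube $\cT_{\delta'}$. In particular $g_1g_2^*\in\cH_{\delta'}$ for $g_1,g_2\in\cG_\delta$. An invariant holomorphic function $h$ lies in $\cH_\delta$ as soon as $h(\nu)\ll\cE(\nu)^2(1+|\nu|)^{-d-\eps}$.

We also need an invariant partition of unity. For $c>0$ and $\tau\in\ia$ put
$$G_\tau(\nu)=\sum_{\sigma\in\Omega}e^{c\scal{\sigma\nu-\tau}{\sigma\nu-\tau}},\qquad Q(\nu)=\int_{\ia}G_\tau(\nu)^2d\tau.$$
Note that $G_\tau^*=G_\tau$.

\begin{lemma}\label{Partition}
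For $c$ small enough, $|Q|\asymp1$ on $\cT_\delta$, and $|G_\tau(\xi+\tau')|\ge\frac12$ for $\xi\in\delta\cC$ and $|\tau'-\tau|\le1$.
\end{lemma}
\begin{proof}
The function $Q$ is a constant multiple of $\sum_\sigma e^{c\scal{\nu-\sigma\nu}{\nu-\sigma\nu}/2}$, so it is bounded. If $\Re z$ is bounded and $e^{c\scal zz}$ has negative real part, then $|\Im z|\gg1/c$, and hence $e^{c\scal zz}=o(1)$ as $c\to0$. Thus in both sums every term has real part at least $-o(1)$, while the term $\sigma=1$ is $1+o(1)$.
\end{proof}
We fix such a $c$.

\section{The Whittaker transform}

\subsection{The Whittaker function}
Put $\Lambda(\nu)=\prod_{\alpha>0}\Gamma_\R(1+\nu_\alpha)$. For $\Re\nu$ strictly dominant, the {\bf completed Whittaker function} is
$$W_\nu(x)=\Lambda(\nu)\int_{U(\R)}a(\sigma_0ux)^{\rho+\nu}\overline{\psi_{\mathbf 1}(u)}du.$$
For general $m$ we put $W^m_\nu(ua\kappa)=\psi_m(u)|m|^{-\rho}W_\nu(|m|a)$. We use three known facts.

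First, $W_\nu$ is entire and invariant in $\nu$, and $\overline{W_\nu(a)}=W_{\bar\nu}(a)$ for $a\in A$. The function $W^m_\nu$ is non-zero. It spans the space of $\psi_m$-equivariant functions of moderate growth on $G_\infty/K$ that have the same eigenvalues as $\phi_\nu$ under the invariant differential operators. See~\cite{Ja} and~\cite[Ch.~15]{Wa1}.

Second, for regular $\nu\in\ia$ we have Hashizume's expansion~\cite[Theorem 7.8]{Ha}
\begin{equation}\label{Hashizume}
W_\nu(a)=\sum_{\sigma\in\Omega}V_{\sigma\nu}(a)\prod_{\alpha>0}\Gamma_\R(-(\sigma\nu)_\alpha),\qquad V_\nu(a)=a^{\rho+\nu}\sum_{\beta\in\Z_{\ge0}\Delta}c_\beta(\nu)a^{2\beta}.
\end{equation}
Here $c_0=1$ and $(\scal\beta\beta+\scal\beta\nu)c_\beta=\sum_{\alpha\in\Delta}C_\alpha c_{\beta-\alpha}$ with constants $C_\alpha$. If $\Re\nu$ is dominant, then $|\scal\beta\beta+\scal\beta\nu|\ge\scal\beta\beta$. Therefore, for fixed $a$, the function $a^{-\nu}V_\nu(a)$ is holomorphic and bounded on the tube over the closed dominant chamber.

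Third, we have the Plancherel theorem~\cite[Ch.~15]{Wa1},~\cite{Wa2}. Define a measure on $\ia$ by
$$ds(\nu)=\frac{d\nu}{|\Omega|\prod_{\alpha>0}|\Gamma_\R(\nu_\alpha)|^2}=\frac1{|\Omega|}\prod_{\alpha>0}\frac{|\nu_\alpha|}{2\pi}\sinh\frac{\pi|\nu_\alpha|}2\,d\nu.$$
Its density is $O(\cE^{-2}b_0)$, and it has this order away from the walls. The maps
$$F\mapsto\hat F(\nu)=\int_AF(a)W^m_{-\nu}(a)a^{-2\rho}da,\qquad g\mapsto F^m_g=\int_{\ia}g(\nu)W^m_\nu\,ds(\nu)$$
extend to inverse isometries between $L^2(U(\R)\backslash G_\infty/K,\psi_m)$ and $L^2(\ia,ds)^\Omega$. We write $F_g=F^{\mathbf 1}_g$. If $g$ is not invariant, then $F_g$ depends only on its symmetrisation, and $\|F_g\|\le\|g\|_{L^2(ds)}$.

For $t\in A$ we put
$$F^m_{k,t}(x)=\int_{\ia}k(\nu)W^m_{-\nu}(t)W^m_\nu(x)ds(\nu).$$
If $k=\tilde f$ is a Paley--Wiener function then, as in~\cite{Co},
\begin{equation}\label{Unipotent}
F^m_{k,t}(x)=\int_{U(\R)}f(t^{-1}ux)\overline{\psi_m(u)}du.
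\end{equation}
Indeed, the transform of the right side is $\int f(x)\overline{W^m_\nu(tx)}dx=k(\nu)W^m_{-\nu}(t)$. In this case $F^m_{k,t}$ is therefore smooth and compactly supported modulo $U(\R)$.

\subsection{Estimates for the Whittaker function}
If $\xi=\Re\nu$ is strictly dominant, then~\eqref{GKf} gives
\begin{equation}\label{Trivial}
W_\nu(a)\ll|\Lambda(\nu)|\,a^{\rho+\sigma_0\xi}\prod_{\alpha>0}(1+\xi_\alpha^{-1}).
\end{equation}

\begin{lemma}\label{WBound}
There is a constant $B=B(\delta,\eps)$ such that for $\nu\in\cT_\delta$ and $a\in A$
$$W_\nu(a)\ll(1+|\nu|)^B\cE(\nu)\,a^\rho e^{(\delta+\eps)\|\log a\|}.$$
Moreover $a^{\delta\rho}W_\nu$ is bounded in $L^2(A,a^{-2\rho}da)$, locally uniformly in $\nu\in\cT_\delta$.
\end{lemma}
\begin{proof}
By~\eqref{Trivial}, invariance and Stirling's formula, the first bound holds on $\cT_{\delta+\eps}$ with the additional factor $\prod(1+|\xi_\alpha|^{-1})$. The logarithm of this factor has uniformly bounded mean on the circles $\{\nu+z\rho:|z|=\eps\}$. Since $\log|W_{\nu+z\rho}(a)|$ is subharmonic in $z$, the first claim follows.

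Locally in $\nu$, the function $W_\nu$ is a bounded multiple of its convolution with a fixed function in $C_c^\infty(G_\infty)$. So its right derivatives satisfy the same bound. Differentiating along $x_\alpha$, for $\alpha$ simple, multiplies $W_\nu(a)$ by $\pm2\pi ia^\alpha$. Hence we may insert any negative power of $1+\max_{\alpha\in\Delta}a^\alpha$ in the bound. The second claim now follows from the first one, applied with a smaller $\delta$, and from the identity
$a^\rho e^{\|\log a\|}=\prod_{\alpha>0}\max(1,a^\alpha)$.
\end{proof}

\begin{lemma}\label{MeanSquare}
Uniformly in $a\in A$ and $T\ge1$, we have $\int_{|\nu|\le T}|W^m_\nu(a)|^2ds\ll a^{2\rho}T^r$. On the other hand $\int(1+|\nu|)^{-r}|W^m_\nu(a)|^2ds=\infty$ for every $a$.
\end{lemma}
\begin{proof}
Let $f\ge0$ be a radial bump function of mass one on $G_\infty/K$, obtained by rescaling a fixed one to a radius that is a small multiple of $1/T$. Then $|\tilde f(\nu)|\ge\frac12$ for $|\nu|\le T$. Applying powers of the Laplacian gives $\tilde f(\nu)\ll_B(1+|\nu|/T)^{-B}$. Put $f'(z)=\int f(zx)f(x)dx$. By~\eqref{Unipotent} and the Plancherel theorem,
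$$\int|\tilde f(\nu)W^m_\nu(a)|^2ds=a^{2\rho}\int_{U(\R)}f'(u)\overline{\psi_m(aua^{-1})}du.$$
On $U(\R)$ the function $f'\ge0$ is supported within $O(1/T)$ of the identity, and its integral is $\asymp T^{d-\dim U}=T^r$. This proves the first claim. For fixed $a$ and large $T$ it also shows that both sides are $\gg T^r$. If the integral in the second claim were finite, the left side would be $o(T^r)$ by dominated convergence.
\end{proof}

\subsection{Estimates for the inverse transform}

\begin{lemma}\label{Support}
Let $\eta$ be dominant and $L\in\R$. Let $g$ be entire and invariant. Assume that for every $B$
$$g(s\eta+\tau)\ll_B(1+|\tau|)^{-B}|\Lambda(s\eta+\tau)|e^{sL}\qquad(s\ge0,\ \tau\in\ia).$$
Then $F_g(a)=0$ whenever $a^{-\eta}>e^L$.
\end{lemma}
\begin{proof}
By~\eqref{Hashizume} and invariance,
$$F_g(a)=\int_{\ia}\frac{g(\nu)V_\nu(a)}{\prod_{\alpha>0}\Gamma_\R(\nu_\alpha)}d\nu.$$
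For $\Re z\ge0$ we have $\Gamma_\R(1+z)/\Gamma_\R(z)\ll1+|z|$. So we may move the contour to $s\eta+\ia$, and we obtain $F_g(a)\ll_{a,g}(1+s)^{d}(e^La^\eta)^s$. Let $s\to\infty$.
\end{proof}

The implied constants in the hypothesis play no role in the conclusion. This is what allows us to use the lemma without any loss in the spectral aspect.

\begin{proposition}\label{SupBound}
Let $k$ be invariant and holomorphic on $\cT_\delta$, and suppose that $\|k\|_{\delta,\eps}=\sup_{\cT_\delta}(1+|\nu|)^{r+\eps}|k(\nu)|$ is finite. Then for $0<\delta'<\delta$
$$F^m_{k,t}(a)\ll_{m,t}\|k\|_{\delta,\eps}\,a^{(1+\delta')\rho}.$$
\end{proposition}
\begin{proof}
We may take $m=\mathbf 1$. By Lemma~\ref{MeanSquare} and the Cauchy--Schwarz inequality, the integral defining $F_{k,t}$ converges absolutely. Replacing $k$ by $ke_j$, we may assume that $k$ decreases rapidly. By~\eqref{kY} we have $k_Y(\tau)\ll\|k\|_{\delta,\eps}e^{-\delta\|Y\|}(1+|\tau|)^{-r-\eps}$. Lemma~\ref{MeanSquare} then gives
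$$F_{k_Y,t}(a)\ll\|k\|_{\delta,\eps}\,e^{-\delta\|Y\|}a^\rho.$$
On $\Re\nu=s\rho$ we have $W_{-\nu}(t)=W_{-\sigma_0\nu}(t)\ll(1+|\tau|)^{O(1)}|\Lambda(\nu)|e^{O(s)}$. This follows from~\eqref{Trivial} for $s\ge1$ and from Lemma~\ref{WBound} for $0\le s\le1$. By~\eqref{kY} and Lemma~\ref{Support}, $F_{k_Y,t}(a)$ vanishes unless $a^{-\rho}\ll e^{\|Y\|}$. Summing over $Y$ completes the proof.
\end{proof}

The next proposition is our main analytic estimate.

\begin{proposition}\label{Weighted}
Let $g\in\cG_\delta$ and let $\eta\in\delta\cC$ be dominant. Then
$$\|a^{-\eta}F^m_g\|\ll|m|^\eta\cN_\eta(g),$$
where the implied constant depends only on $G$, $\delta$ and $\eta$.
\end{proposition}
\begin{proof}
A change of variables reduces us to $m=\mathbf 1$. Decreasing $\delta$ slightly, we may assume that $g/E$ is bounded. Choose $\delta'<\delta$ with $\eta\in\delta'\cC$.

\emph{Step 1: functions of one variable.} For $x\ge1$ and $|\Re z|<R$ put
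$$q_x(z)=x^{1-R/2}\int_0^\infty K_{z/2}(2v)v^{R/2}\frac{dv}v=\frac{x^{1-R/2}}4\Gamma\Big(\frac{R+z}4\Big)\Gamma\Big(\frac{R-z}4\Big).$$
By Stirling's formula, for $|\Re z|\le R-1$ we have
\begin{equation}\label{qsize}
|q_x(z)|\asymp\Big(\frac{1+|\Im z|}x\Big)^{R/2-1}e^{-\pi|\Im z|/4}.
\end{equation}
Choose $\chi\in C_c^\infty((-1,1))$ with $\sum_{l\in\Z}\chi(\cdot+l)=1$. Define $q_{x,l}$ by inserting $\chi(\log(v/x)+l)$ in the integral. The functions $q_{x,l}$ are entire and even, and $\sum_lq_{x,l}=q_x$.

The Mellin transform of $K_{it/2}(2v)$ at $b+iw$ is $\frac14\Gamma(\frac{2b+2iw+it}4)\Gamma(\frac{2b+2iw-it}4)$. For fixed $b\ge1$ this is $O(((1+|t|)(1+|w|))^{b-1}e^{-\pi|t|/4})$. Mellin inversion on the line with real part $b$ therefore gives
$$q_{x,l}(it)\ll e^{-l(R/2-b)}\Big(\frac{1+|t|}x\Big)^{b-1}e^{-\pi|t|/4}.$$
We take $b=1$ if $l\ge0$ and $b=R/2+1$ if $l<0$. This yields
\begin{equation}\label{qreal}
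q_{x,l}(it)\ll\eps_l\Big(1+\frac{|t|}x\Big)^{R/2}e^{-\pi|t|/4},\qquad\eps_l=\min(e^{-l(R/2-1)},e^l).
\end{equation}
Next, integrate by parts once in Basset's formula
$$K_{z/2}(2v)=\frac{v^{-z/2}}{2\sqrt\pi}\Gamma\Big(\frac{1+z}2\Big)\int_\R e^{2ivw}(1+w^2)^{-(1+z)/2}dw.$$
For $\Re z\ge0$ we obtain
\begin{equation}\label{qcomplex}
q_{x,l}(z)\ll_{x,l}|1+z|\,|\Gamma_\R(1+z)|\,(\pi e^{l+1}/x)^{\Re z/2}.
\end{equation}

\emph{Step 2: decomposition of $g$.} Up to a constant factor we have $g=\int_{\ia}g_\tau d\tau$, where $g_\tau(\nu)=g(\nu)e^{\scal{\nu-\tau}{\nu-\tau}}$. Fix $\tau$, put $x_\alpha=1+|\tau_\alpha|$, and set
$$k(\nu)=\frac{g_\tau(\nu)}{\prod_{\alpha>0}q_{x_\alpha}(\nu_\alpha)},\qquad J(\tau)=\int_{\ia}g^\sharp(\tau')\cE(\tau')^{-1}e^{-|\tau-\tau'|^2/4}d\tau'.$$
The ratio $(1+|\tau'_\alpha|)/x_\alpha$ and its inverse are $O(1+|\tau-\tau'|)$. So~\eqref{qsize} gives $k^\sharp(\tau')\ll g^\sharp(\tau')\cE(\tau')^{-1}e^{-|\tau-\tau'|^2/2}$, and Lemma~\ref{Pieces} gives
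\begin{equation}\label{kY2}
k_Y(\xi+\tau')\ll_BJ(\tau)e^{-\delta\|Y\|+\xi(Y)+C|\xi|}(1+|\tau-\tau'|)^{-B}.
\end{equation}
For a family of integers $l=(l_\alpha)_{\alpha>0}$ put $g_{Y,l}(\nu)=k_Y(\nu)\prod_{\alpha>0}q_{x_\alpha,l_\alpha}(\nu_\alpha)$. These functions are entire, and their sum is $g_\tau$. By~\eqref{qreal},~\eqref{kY2} and the Plancherel theorem,
\begin{equation}\label{L2piece}
\|F_{g_{Y,l}}\|\le\|g_{Y,l}\|_{L^2(ds)}\ll J(\tau)e^{-\delta\|Y\|}\prod_{\alpha>0}\eps_{l_\alpha}x_\alpha^{1/2}.
\end{equation}

\emph{Step 3: supports.} For $\sigma\in\Omega$ we have $g_{Y,l}(\sigma^{-1}\nu)=k_Y(\sigma^{-1}\nu)\prod_{\alpha>0} q_{x_\alpha,l_\alpha}(\nu_{\sigma\alpha})$. Since the factors are even, we may replace $\sigma\alpha$ by whichever of $\pm\sigma\alpha$ is positive. Every positive root then occurs exactly once, so the Gamma factors in~\eqref{qcomplex} multiply to $\Lambda(\nu)$. By~\eqref{qcomplex} and~\eqref{kY2}, the symmetrisation of $g_{Y,l}$ satisfies the hypothesis of Lemma~\ref{Support} with
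$$L=\delta'\|Y\|+\frac12\max_\sigma\sum_{\alpha>0}|\eta_{\sigma\alpha}|\big(\max(l_\alpha,0)-\log x_\alpha\big)+O(1).$$
The $O(1)$ does not depend on $\tau$, $Y$ or $l$. Hence $\|a^{-\eta}F_{g_{Y,l}}\|\le e^L\|F_{g_{Y,l}}\|$.

We insert~\eqref{L2piece} and sum. The sum over $Y$ converges because $\delta'<\delta$, and the sums over $l_\alpha$ converge because $|\eta_{\sigma\alpha}|\le R-3$. We get
$$\|a^{-\eta}F_{g_\tau}\|\ll J(\tau)\max_\sigma\prod_{\alpha>0}x_\alpha^{(1-|\eta_{\sigma\alpha}|)/2}=J(\tau)b_\eta(\tau)^{1/2}.$$
The integral of the right side over $\tau$ is $O(\cN_\eta(g))$.
\end{proof}

\section{The geometric side of the trace formula}

\subsection{Relevant orbits}
Fix $m,n\in(\Q^\times)^\Delta$. The double cosets $U(\Q)\backslash\Gb(\Q)/U(\Q)$ are represented by the elements $\gamma=y\sigma$ with $y\in\Tb(\Q)$ and $\sigma\in\Omega$. We call $\gamma$ {\bf relevant} if it lies in $G_\infty$ and $\psi_m(\gamma u\gamma^{-1})=\psi_n(u)$ for all $u\in U_\sigma(\A)$.

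Let $\gamma$ be relevant and put $I=\{\alpha\in\Delta:\sigma^{-1}\alpha>0\}$. Comparing the two characters on root groups, we see that for $\alpha\in I$ the root $\sigma^{-1}\alpha$ is simple and $y^\alpha=\pm n_{\sigma^{-1}\alpha}/m_\alpha$. It follows that $\sigma^{-1}\sigma_I$ makes every simple root negative, so $\sigma=\sigma_I\sigma_0$. It also follows that
\begin{equation}\label{rhoI}
|y|^{\rho^I}\asymp_{m,n}|y|^\rho.
\end{equation}
We say that $\eta\in\fa^*$ is {\bf adapted} to $\sigma$ if $\eta_\alpha=0$ for $\alpha\in I$ and $\eta_\alpha>0$ for the other simple roots. In this case $\sigma^{-1}\eta=-\eta^*$. Positive multiples of $\rho^I$ are adapted, and $\rho^I_\alpha\ge1$ for $\alpha\in\Delta\setminus I$.

\subsection{The Archimedean orbital integrals}
In this subsection $\delta>0$ is arbitrary and $\gamma=y\sigma$ is relevant. For $t_1,t_2\in A$, the transform that occurs in~\cite{Co} is
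$$I_\gamma(k)=\int_{U_\sigma(\R)\backslash U(\R)}\int_{\ia}k(\nu)W^m_{-\nu}(t_1)W^m_\nu(\gamma ut_2)\,ds(\nu)\,\overline{\psi_n(u)}du.$$
By Proposition~\ref{SupBound} and~\eqref{GKf}, it is defined whenever $\|k\|_{\delta,\eps}<\infty$, and for $0<\delta'<\delta$
\begin{equation}\label{Ibound}
I_\gamma(k)\ll_{m,t_1,t_2}\|k\|_{\delta,\eps}\,|y|^{(1+\delta')\rho}.
\end{equation}

Let $F_1,F_2$ be functions on $G_\infty$ that transform on the left by $\psi_m$ and $\psi_n$ respectively. Put
$$\scal{F_1}{F_2}_\gamma=\int_{U_\sigma(\R)\backslash G_\infty}F_1(\gamma x)\overline{F_2(x)}dx.$$

\begin{lemma}\label{Schur}
If $\eta$ is adapted to $\sigma$, then
$$\int_{U_\sigma(\R)\backslash G_\infty}|F_1(\gamma x)F_2(x)|dx\ll_\eta|y|^{\rho+\eta}\,\|a^{-\eta}F_1\|\,\|a^{-\eta^*}F_2\|.$$
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, the square of the left side is at most
$$\int|F_1(\gamma x)|^2\frac{a(x)^{\rho+\eta^*}}{a(\gamma x)^{\rho+\eta}}dx\cdot\int|F_2(x)|^2\frac{a(\gamma x)^{\rho+\eta}}{a(x)^{\rho+\eta^*}}dx.$$
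In the second factor we integrate first over $U_\sigma\backslash U$. By~\eqref{GKf} this factor is a constant times $|y|^{\rho+\eta}\|a^{-\eta^*}F_2\|^2$.

In the first factor we replace $x$ by $\gamma^{-1}x$. The domain becomes $U_{\sigma^{-1}}(\R)\backslash G_\infty$. The Jacobian is that of conjugation by $\gamma$ on $U_\sigma(\R)$, namely $|y|^{2\rho_I}$. Now~\eqref{GKf}, for $\sigma^{-1}$ and $\eta^*$, shows that this factor is a constant times $|y|^{2\rho_I-\sigma(\rho+\eta^*)}\|a^{-\eta}F_1\|^2$. The exponent equals $\rho+\eta$, because $\sigma\rho=2\rho_I-\rho$ and $\sigma\eta^*=-\eta$.
\end{proof}

For $g_1,g_2\in\cG_\delta$ we abbreviate $\scal{F^m_{g_1}}{F^n_{g_2}}_\gamma$ to $\scal{g_1}{g_2}_\gamma$. By Lemma~\ref{Schur} and Proposition~\ref{Weighted}, for every adapted $\eta\in\delta\cC$ we have
\begin{equation}\label{Bilinear}
\scal{g_1}{g_2}_\gamma\ll|y|^{\rho+\eta}|m|^\eta|n|^{\eta^*}\cN_\eta(g_1)\cN_\eta(g_2).
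\end{equation}

\begin{lemma}\label{Multiplier}
If $k$ is invariant, holomorphic and bounded on $\cT_\delta$, then $\scal{kg_1}{g_2}_\gamma=\scal{g_1}{k^*g_2}_\gamma$. If $k_1,k_2$ are Paley--Wiener functions, then $\scal{F^m_{k_1,t_1}}{F^n_{k_2,t_2}}_\gamma=I_\gamma(k_1k_2^*)$.
\end{lemma}
\begin{proof}
If $k$ is a Paley--Wiener function, then multiplication by $k$ corresponds to right convolution with some $f\in C_c^\infty(K\backslash G_\infty/K)$, and $k^*$ corresponds to $\overline{f(x^{-1})}$. The pairing is invariant under simultaneous right translation, so the first claim follows from Fubini's theorem. The general case follows from Corollary~\ref{Approx},~\eqref{Bilinear} and dominated convergence.

For the second claim write $k_2=\tilde f_2$, insert~\eqref{Unipotent} for $F^n_{k_2,t_2}$ and unfold. This gives
$$\int_{U_\sigma(\R)\backslash U(\R)}\int_{G_\infty}F^m_{k_1,t_1}(\gamma ut_2x)\overline{f_2(x)}dx\,\overline{\psi_n(u)}du.$$
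The inner integral is $F^m_{k_1k_2^*,t_1}(\gamma ut_2)$.
\end{proof}

\begin{definition}
For $h\in\cH_\delta$ put $h_\tau=hG_\tau/(QE)$, so that $h=\int_{\ia}h_\tau\cdot(EG_\tau)^*d\tau$. The {\bf Kuznetsov transform} of $h$ is
$$H_\gamma(h)=\int_{\ia}\scal{h_\tau}{EG_\tau}_\gamma\,d\tau.$$
\end{definition}

\begin{proposition}\label{Transform}
The integral $H_\gamma(h)$ converges absolutely and does not depend on the choices of $\delta$, $R$ and $c$. For every $\eta\in\delta\cC$ adapted to $\sigma$ we have
\begin{equation}\label{Hbound}
H_\gamma(h)\ll|y|^{\rho+\eta}|m|^\eta|n|^{\eta^*}\int_{\ia}h^\sharp(\tau)\prod_{\alpha>0}(1+|\tau_\alpha|)^{1-\eta_\alpha}e^{\pi|\tau_\alpha|/2}\,d\tau,
\end{equation}
with an implied constant depending only on $G$, $\delta$ and $\eta$. Moreover:
\begin{enumerate}
\item $H_\gamma(g_1g_2^*)=\scal{g_1}{g_2}_\gamma$ for $g_1,g_2\in\cG_\delta$;
\item if $\sigma=1$, then $H_\gamma(h)=|y|^\rho\int_{\ia}h\,ds$;
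\item if $h(\nu)=k(\nu)W^m_{-\nu}(t_1)W^n_\nu(t_2)$, where $k$ is invariant, holomorphic and rapidly decreasing on $\cT_\delta$, then $h\in\cH_\delta$ and $H_\gamma(h)=I_\gamma(k)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\cN_\eta(EG_\tau)\ll b_\eta(\tau)^{1/2}$ and, by Lemma~\ref{Partition},
$$\cN_\eta(h_\tau)\ll\int_{\ia}h^\sharp(\tau')\cE(\tau')^{-2}b_\eta(\tau')^{1/2}\sum_{\sigma'\in\Omega} e^{-c|\sigma'\tau'-\tau|^2}d\tau'.$$
Therefore
\begin{equation}\label{Atoms}
\int_{\ia}\cN_\eta(h_\tau)\cN_\eta(EG_\tau)d\tau\ll\cM_\eta(h).
\end{equation}
Together with~\eqref{Bilinear} this proves convergence and~\eqref{Hbound}. The maximum in the definition of $b_\eta$ can be dropped because $h^\sharp$ is invariant.

Let $h=g_1g_2^*$. On a smaller tube, apply Lemma~\ref{Multiplier} with $k=g_2^*/E$ and then with $k=G_\tau$. This gives $\scal{h_\tau}{EG_\tau}_\gamma=\scal{g_1G_\tau^2/Q}{g_2}_\gamma$. Since $\int g_1G_\tau^2Q^{-1}d\tau=g_1$, with convergence in the norm $\cN_0$, we obtain (1).

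For general $h$, the functions $he_j=(h/E)(Ee_j)^*$ are products as in (1), and they tend to $h$ in the norm $\cM_0$. So $H_\gamma$ is determined by (1), and is independent of all choices. If $\sigma=1$ then $W^m_\nu(yx)=|y|^\rho W^n_\nu(x)$, and (2) follows from the Plancherel theorem.

In (3), we have $h\in\cH_\delta$ by Lemma~\ref{WBound}. If $k=k_1k_2^*$ with Paley--Wiener functions $k_1,k_2$, the identity follows from (1) and Lemma~\ref{Multiplier}. In general we let $k_1\to k$ and $k_2\to1$ as in Corollary~\ref{Approx}, and use~\eqref{Ibound} and~\eqref{Hbound}.
\end{proof}

\subsection{Kloosterman sums}
Fix a unitary character $\omega$ of $Z(\Q)Z(\R)\backslash Z(\A)$. Let $\Psi_1,\Psi_2$ be functions on $G(\A_\fin)$ that are right invariant under a compact open subgroup, are compactly supported modulo $ZU(\A_\fin)$, and satisfy
$$\Psi_1(zux)=\omega(z)\psi_m(u)\Psi_1(x),\qquad\Psi_2(zux)=\omega(z)\psi_n(u)\Psi_2(x).$$
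They encode the level and the Hecke operators; see~\S\ref{Symplectic}. From now on implied constants may depend on $m,n,\Psi_1,\Psi_2$. The {\bf Kloosterman sum} of a relevant $\gamma=y\sigma$ is
$$S(\gamma)=\int_{U_\sigma(\A_\fin)\backslash\Gb(\A_\fin)}\Psi_1(\gamma x)\overline{\Psi_2(x)}dx.$$
It does not depend on the lift of $\gamma$ to $G(\Q)$.

There is a finite set $\Sigma$ of primes with the following property. For $p\notin\Sigma$ the $m_\alpha$ and $n_\alpha$ are units, and $\Psi_i$ has as a factor the right $G(\Z_p)$-invariant function $\Psi_{i,p}$ that is supported on $ZU(\Q_p)G(\Z_p)$ and equals $1$ at the identity. Thus $S(\gamma)=S_\Sigma(\gamma)\prod_{p\notin\Sigma}S_p(\gamma)$, where
$$S_p(\gamma)=\int_{U_\sigma(\Q_p)\backslash U(\Q_p)}\Psi_{1,p}(\gamma u)\overline{\psi_n(u)}du.$$
Define the cocharacter $\lambda_p$ by $y\in\lambda_p(p)^{-1}\Tb(\Z_p)$. Let $v_p(\lambda)$ be the volume of the set of $u\in U_\sigma(\Q_p)\backslash U(\Q_p)$ with $\sigma u\in U(\Q_p)\lambda(p)K_p$. Then $|S_p(\gamma)|\le v_p(\lambda_p)$, and~\eqref{GKf} reads
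\begin{equation}\label{Volumes}
\sum_\lambda v_p(\lambda)p^{-(\rho+\eta)(\lambda)}=\prod_{\alpha>0,\ \sigma^{-1}\alpha<0}\Big(1+(1-p^{-1})\sum_{j\ge1}p^{-j\eta_\alpha}\Big).
\end{equation}
Write $\Kl(b;p)=\sum_{x\bar x\equiv1\bmod p}e^{2\pi i(x+b\bar x)/p}$.

\begin{lemma}\label{LocalSums}
Let $p\notin\Sigma$. If $\lambda_p=0$, then $|S_p(\gamma)|=1$. If $\lambda_p=\alpha^\vee$ with $\alpha$ simple and $\beta=-\sigma^{-1}\alpha>0$, then
$$|S_p(\gamma)|=|\Kl(\pm m_\alpha n_\beta p^2y^\alpha;p)|\le2\sqrt p.$$
Here $n_\beta=0$ if $\beta$ is not simple, and the sign depends only on $\alpha$ and $\sigma$.
\end{lemma}
\begin{proof}
By~\eqref{Volumes} we have $v_p(0)=1$ and $v_p(\alpha^\vee)=p-1$. Identify $U_\sigma\backslash U$ with the group $U^-_\sigma$ generated by the positive root groups that $\sigma$ makes negative. If $\lambda_p=0$, the integrand is supported on $U^-_\sigma(\Z_p)$, since this set already has volume one. There it is a constant of modulus one.

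In the second case write $\sigma=s_\alpha\sigma'$. Consider the elements $u=x_\beta(z)u'$ with $|z|_p=p$ and $u'\in U^-_{\sigma'}(\Z_p)$. They form a set of volume $p-1$. A computation in $\mathrm{SL}_2$ shows that
$$\sigma u=s_\alpha x_\alpha(\pm z)\sigma'u'\in x_\alpha(\pm z^{-1})\alpha^\vee(p)G(\Z_p).$$
So this set is the whole support of the integrand. Up to a factor of modulus one, $S_p(\gamma)$ is therefore $\int_{|z|_p=p}\theta_p(\pm m_\alpha y^\alpha z^{-1}-n_\beta z)dz$. This is the stated sum, and the inequality is Weil's bound.
\end{proof}

\begin{proposition}\label{Zeta}
For $\delta>\frac12$, the series $\sum_\gamma|S(\gamma)|\,|y|^{(1+\delta)\rho}$ over the relevant elements converges.
\end{proposition}
\begin{proof}
Fix $\sigma$. The family $(\lambda_p)$ determines $y$ up to $2^r$ choices, and $|y|^{(1+\delta)\rho}=\prod_pp^{-(1+\delta)\rho(\lambda_p)}$. So the series is dominated by an Euler product.

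Let $p\notin\Sigma$. The term $\lambda=0$ contributes $1$. The simple coroots contribute $O(p^{-1/2-\delta})$ by Lemma~\ref{LocalSums}. All other $\lambda$ with $v_p(\lambda)\ne0$ satisfy $\rho(\lambda)\ge2$. By~\eqref{Volumes} with $\eta=\delta\rho$, they contribute $O(p^{-2\delta})$ in total. Hence the product over $p\notin\Sigma$ converges.

At the primes in $\Sigma$, the Iwasawa component takes finitely many values on the support of $\Psi_1$. Thus $\Psi_1(y\sigma x)\neq0$ determines $(\lambda_p)_{p\in\Sigma}$ from $a(\sigma x)$ up to a bounded shift. The factor at $\Sigma$ is therefore
$$\ll\int_{U_\sigma(\Q_\Sigma)\backslash\Gb(\Q_\Sigma)}a(\sigma x)^{(1+\delta)\rho}|\Psi_2(x)|dx,$$
and this is finite by~\eqref{GKf}.
\end{proof}

\section{The spectral side of the trace formula}

\subsection{Poincar\'e series}
We write Langlands' spectral decomposition~\cite[\S7]{Ar} of the $K$-fixed part of $L^2(G(\Q)Z(\R)\backslash G(\A),\omega)$ as an integral $\int d\varpi$. Thus $\varpi$ runs over an orthonormal basis of the discrete spectrum, and over the unitary Eisenstein series attached to orthonormal bases of the induced representations, with the usual measure. We choose each $\varpi$ to be an eigenfunction of the invariant differential operators. Its spectral parameter $\nu_\varpi=\xi_\varpi+\tau_\varpi$ satisfies $-\overline{\nu_\varpi}\in\Omega\nu_\varpi$ by unitarity. Hence $\overline{g(\nu_\varpi)}=g^*(\nu_\varpi)$ for invariant $g$.

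Let $\mathcal W_m(\varpi)(x)=\int_{U(\Q)\backslash U(\A)}\varpi(ux)\overline{\psi_m(u)}du$. The {\bf Whittaker coefficient} $A_1(\varpi)$ is defined by
$$\int_{U(\A_\fin)\backslash\Gb(\A_\fin)}\mathcal W_m(\varpi)(xx')\overline{\Psi_1(x')}dx'=A_1(\varpi)W^m_{\nu_\varpi}(x)\qquad(x\in G_\infty).$$
We define $A_2(\varpi)$ in the same way from $n$ and $\Psi_2$.

Let $F_1,F_2$ be smooth, right $K$-invariant and compactly supported modulo $U(\R)$, with characters $\psi_m,\psi_n$. Extend them by zero to $\Gb(\R)$. The Poincar\'e series
$$P_i(x)=\sum_{\gamma\in U(\Q)\backslash\Gb(\Q)}(F_i\otimes\Psi_i)(\gamma x)$$
are continuous and compactly supported modulo $G(\Q)Z(\A)$. Unfolding gives $\scal{P_i}\varpi=\hat F_i(\nu_\varpi)\overline{A_i(\varpi)}$. We compute $\scal{P_1}{P_2}$ once by Parseval's identity and once by the Bruhat decomposition, and obtain
\begin{equation}\label{Poincare}
\int(\hat F_1\hat F_2^*)(\nu_\varpi)\overline{A_1(\varpi)}A_2(\varpi)d\varpi=\sum_{\gamma\text{ relevant}}S(\gamma)\scal{F_1}{F_2}_\gamma.
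\end{equation}
Put $\|F\|_\delta=\sum_{I\subset\Delta}\|a^{-\delta\rho^I}F\|$. For $\delta>\frac12$, Lemma~\ref{Schur},~\eqref{rhoI} and Proposition~\ref{Zeta} give
\begin{equation}\label{GeomCont}
\sum_\gamma|S(\gamma)\scal{F_1}{F_2}_\gamma|\ll\|F_1\|_\delta\|F_2\|_\delta,
\end{equation}
and this does not require compact support. Taking the same data twice in~\eqref{Poincare}, we get for compactly supported $F_i$
\begin{equation}\label{SpecCont}
\int|\hat F_i(\nu_\varpi)A_i(\varpi)|^2d\varpi\ll\|F_i\|_\delta^2.
\end{equation}

\subsection{Location of the generic spectrum}
The following analogue of Selberg's bound ensures that our test functions are defined on the spectrum.

\begin{lemma}\label{Selberg}
For almost all $\varpi$ with $A_i(\varpi)\ne0$, the point $\xi_\varpi$ lies in the closure of $\frac12\cC$.
\end{lemma}
\begin{proof}
Say $i=1$. Let $g(\nu)=k(\nu)W^m_{-\nu}(t)$, where $k$ is a Paley--Wiener function and $t\in A$. For $H\in\fa$ and $j\ge0$ put $p_j(\nu)=\sum_\sigma e^{j\sigma\nu(H)}$. The function $F^m_{gp_j}=F^m_{kp_j,t}$ has compact support modulo $U(\R)$. By~\eqref{SpecCont}, Proposition~\ref{Weighted} and Lemma~\ref{WBound}, for every $\delta>\frac12$
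$$\int|p_j(\nu_\varpi)g(\nu_\varpi)A_1(\varpi)|^2d\varpi\ll e^{2\delta j\|H\|}.$$
Hence, for almost all $\varpi$ with $g(\nu_\varpi)A_1(\varpi)\neq0$, the power series
$$\sum_jp_j(\nu_\varpi)z^j=\sum_\sigma(1-ze^{\sigma\nu_\varpi(H)})^{-1}$$
converges for $|z|<e^{-\|H\|/2}$. The poles on the right cannot cancel, so $\xi_\varpi(H)\le\frac12\|H\|$. Now let $H$ run over a countable dense set, and $g$ over a countable family without common zeros.
\end{proof}

\subsection{Extension by continuity}

\begin{proposition}\label{BilinearFormula}
Let $\delta>\frac12$ and $g_1,g_2\in\cG_\delta$. Then $\int|g_i(\nu_\varpi)A_i(\varpi)|^2d\varpi\ll\cN_0(g_i)^2$, and
$$\int(g_1g_2^*)(\nu_\varpi)\overline{A_1(\varpi)}A_2(\varpi)d\varpi=\sum_\gamma S(\gamma)\scal{g_1}{g_2}_\gamma.$$
The sum of the absolute values on the right is $O(\cN_0(g_1)\cN_0(g_2))$.
\end{proposition}
\begin{proof}
Let $\frac12<\delta'<\delta$. By Proposition~\ref{Weighted} we have $\|F^m_{g_1}\|_{\delta'}\ll\cN_0(g_1)$. Choose smooth $K$-invariant functions $F^{(j)}$, compactly supported modulo $U(\R)$, that tend to $F^m_{g_1}$ in this norm. The term $I=\emptyset$ of the norm and Lemma~\ref{WBound} show that $\hat F^{(j)}$ converges locally uniformly on $\cT_{\delta'}$. The term $I=\Delta$ shows that the limit equals $g_1$ on $\ia$, and hence on $\cT_{\delta'}$.

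By Lemma~\ref{Selberg}, $\hat F^{(j)}(\nu_\varpi)A_1(\varpi)$ tends to $g_1(\nu_\varpi)A_1(\varpi)$ almost everywhere. By~\eqref{SpecCont} it does so in $L^2(d\varpi)$. The same applies to $g_2$, and we pass to the limit in~\eqref{Poincare} using~\eqref{GeomCont}.
\end{proof}

\section{The final formula}

\subsection{The main theorem}
We keep arbitrary data $m,n,\omega,\Psi_1,\Psi_2$. All sums run over the relevant elements $\gamma=y\sigma$.

\begin{theorem}\label{Main}
Let $\delta>\frac12$ and $\eps>0$.
\begin{enumerate}
\item Let $t_1,t_2\in A$. Let $k$ be invariant, holomorphic and $O((1+|\nu|)^{-r-\eps})$ on $\cT_\delta$. Then
\begin{equation}\label{FormulaI}
\int k(\nu_\varpi)\,\overline{A_1(\varpi)W^m_{\nu_\varpi}(t_1)}\,A_2(\varpi)W^n_{\nu_\varpi}(t_2)\,d\varpi=\sum_\gamma S(\gamma)I_\gamma(k).
\end{equation}
\item Let $h\in\cH_\delta$. For instance, $h$ may be any invariant holomorphic function that is $O(\cE(\nu)^2(1+|\nu|)^{-d-\eps})$ on $\cT_\delta$. Then
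\begin{equation}\label{FormulaH}
\int h(\nu_\varpi)\overline{A_1(\varpi)}A_2(\varpi)\,d\varpi=S_0\int_{\ia}h\,ds+\sum_{\gamma:\ \sigma\ne1}S(\gamma)H_\gamma(h),
\end{equation}
and the transforms satisfy~\eqref{Hbound}. Here $y_0\in\Tb(\Q)$ is defined by $y_0^\alpha=n_\alpha/m_\alpha$ for $\alpha\in\Delta$, and $S_0=S(y_0)|y_0|^\rho$ if $y_0\in G_\infty$, while $S_0=0$ otherwise.
\end{enumerate}
In both formulae the spectral integral and the series converge absolutely.
\end{theorem}

The test function of the classical normalisation is $h(\nu)\prod_{\alpha>0}\cos(\pi\nu_\alpha/2)$. It vanishes where some $\nu_\alpha$ is an odd integer, as is also required on $\GL_3$ in~\cite{BB}. For $\GL_2$ we have $\nu_\alpha=2it$, and the hypothesis in (2) includes that of Yoshida.

\begin{proof}
(1) If $k=k_1k_2^*$ with Paley--Wiener functions $k_1,k_2$, then~\eqref{FormulaI} follows from~\eqref{Poincare} and Lemma~\ref{Multiplier}. By~\eqref{Ibound} and Proposition~\ref{Zeta}, for all $\delta'>\frac12$ and $\eps'>0$ we have
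\begin{equation}\label{ICont}
\sum_\gamma|S(\gamma)I_\gamma(k)|\ll\|k\|_{\delta',\eps'}.
\end{equation}
Take the data $m,\Psi_1,t_1$ twice, and let $k_1=k_2$ tend to $(R^2-\scal\nu\nu)^{-(r+\eps)/4}$ as in Corollary~\ref{Approx}. Lemma~\ref{Selberg},~\eqref{ICont} and Fatou's lemma give
$$\int(1+|\nu_\varpi|)^{-r-\eps}|A_1(\varpi)W^m_{\nu_\varpi}(t_1)|^2d\varpi<\infty.$$
The same holds for $n,\Psi_2,t_2$, so the left side of~\eqref{FormulaI} converges absolutely. Finally let $k_1\to k$ and $k_2\to1$ as in Corollary~\ref{Approx}. The left sides converge by dominated convergence. The right sides converge by~\eqref{ICont}, with $\eps'<\eps$ and $\delta'$ close to $\frac12$.

(2) Apply Proposition~\ref{BilinearFormula} with $g_1=h_\tau$ and $g_2=EG_\tau$, and integrate over $\tau$. By~\eqref{Atoms} with $\eta=0$, everything converges absolutely. The identity term is given by Proposition~\ref{Transform}(2).
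\end{proof}

\subsection{Optimality}
The decay exponents cannot be improved, already because of the identity term. Take $m=n$ and $t_1=t_2$. For $k=(R^2-\scal\nu\nu)^{-r/2}$, the integral $I_1(k)$ diverges by Lemma~\ref{MeanSquare}. For $h=E^2(R^2-\scal\nu\nu)^{-d/2}$, the integral $\int h\,ds$ diverges.

We turn to the tube. Let $D\subset\fa^*$ be a non-empty invariant convex open set. Let $\mathscr S(D)$ be the Fr\'echet space of invariant holomorphic functions on $D+\ia$ that decrease rapidly on $D'+\ia$ for every compact $D'\subset D$. Since $0\in D$, the transforms $I_\gamma$ are continuous linear forms on $\mathscr S(D)$.

\begin{theorem}\label{Sharp}
Assume that $S(\gamma_1)\ne0$ for at least one relevant $\gamma_1=y_1\sigma_0$. Let $t_1,t_2\in A$. Then $\sum_\gamma|S(\gamma)I_\gamma(k)|$ is finite for all $k\in\mathscr S(D)$ if and only if $\rho/2\in D$.
\end{theorem}

The assumption holds for instance in full level, where $S(\sigma_0)=1$. By Proposition~\ref{Transform}(3) and Lemma~\ref{WBound}, a counterexample $k$ also gives a counterexample $h$ for~\eqref{FormulaH} on the same tube, with $h\cE^{-2}$ rapidly decreasing.

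\begin{proof}
If $\rho/2\in D$, then $D$ contains the closure of $\delta\cC$ for some $\delta>\frac12$, and Theorem~\ref{Main} applies.

Suppose now that $\rho/2\notin D$ and that the series is always finite. By the Banach--Steinhaus theorem there are a number $B$ and a compact invariant convex set $D'\subset D$ such that
\begin{equation}\label{BS}
\sum_\gamma|S(\gamma)I_\gamma(k)|\ll\sup_{D'+\ia}(1+|\nu|)^B|k(\nu)|.
\end{equation}
Since $\rho/2\notin D'$, there is $H\in\fa$ with $\vartheta:=\max_{\xi\in D'}\xi(H)<\rho(H)/2$. This remains true if we replace $H$ by its dominant conjugate, perturb it and rescale it. So we may assume that $H=\sum_{\alpha\in\Delta}l_\alpha\alpha^\vee$ is strictly dominant, with integers $l_\alpha\ge2$. Put $l=\sum l_\alpha=\rho(H)$.

\emph{Step 1: large Kloosterman sums.} Enlarge $\Sigma$ so that $y_1\in\Tb(\Z_p)$ for $p\notin\Sigma$. Fix a small $\eps_0>0$ and an integer $M$, and let $X\to\infty$. Consider the relevant elements
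\begin{equation}\label{Family}
\gamma=y\sigma_0,\qquad y=y_1\prod_{\alpha\in\Delta}\alpha^\vee(c_\alpha)^{-1},
\end{equation}
where $c_\alpha$ is a product of $l_\alpha$ primes. We require the $l$ primes to be distinct, to lie in $[X,(1+\eps_0)X]$ and to be congruent to $1$ modulo $M$. There are $\gg(X/\log X)^l$ such elements.

The map $u\mapsto a(\sigma_0u)$ is proper. So for $y$ in a compact subset of $\Tb(\Q_\Sigma)$, the integral $S_\Sigma(y\sigma_0)$ is over a fixed compact set, and it is locally constant in $y$. We can therefore choose $M$ such that $S_\Sigma(\gamma)=S_\Sigma(\gamma_1)\ne0$ for all elements~\eqref{Family}. By Lemma~\ref{LocalSums},
$$|S(\gamma)|\asymp\prod_{\alpha\in\Delta}\prod_{p\mid c_\alpha}|\Kl(\pm m_\alpha n_{-\sigma_0\alpha}p^2y^\alpha;p)|.$$
The angles of the sums $\Kl(b;p)$, for $b\in\mathbb F_p^\times$, follow the Sato--Tate law with discrepancy $O(p^{-1/4})$~\cite{Ka},~\cite{Ni}. Hence, for $0<\eps<\frac14$, only $O(p^{1-\eps})$ classes $b$ satisfy $|\Kl(b;p)|\le p^{1/2-\eps}$.

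Given $p\mid c_\alpha$, choose another prime $q\mid c_\alpha$ and fix all the primes except $q$. The argument of the Kloosterman sum modulo $p$ is then a fixed unit times $q^{-2}$. So it falls in an exceptional class for only $O(X^{1-\eps})$ values of $q$. Thus all but $O(X^{l-\eps})$ of the elements~\eqref{Family} satisfy $|S(\gamma)|\gg X^{l(1/2-\eps)}$. As $\eps$ is arbitrary, the sum over these elements satisfies
\begin{equation}\label{LowerS}
\sum|S(\gamma)|\ge X^{3l/2-o(1)}.
\end{equation}

\emph{Step 2: a test function without oscillation.} Let $\mu$ be the Cartan projection, so that $x\in Ke^{\mu(x)}K$ with $\mu(x)$ dominant. For $\gamma$ as in~\eqref{Family} put $\gamma'=t_1^{-1}\gamma t_2$. For large $X$ we have $\mu(\gamma')=Y+O(\eps_0)$, where $Y=-(\log X)\sigma_0H+Y_0$ and $Y_0$ is fixed. Let $\chi\ge0$ be smooth on $\fa$, equal to $1$ on the ball of radius $\eps_1$, and supported in the ball of radius $2\eps_1$. Put $f(x)=\chi(\mu(x)-Y)$ and $k=\tilde f$. The function $f$ is smooth, because $Y$ is far from the walls. We take $\eps_0$ so small that $|\mu(\gamma')-Y|\le\eps_1/2$. By~\eqref{Unipotent},
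$$I_\gamma(k)=(t_1t_2)^{2\rho}\iint_{U(\R)^2}f(u_1\gamma'u_2)\overline{\psi_m(t_1u_1t_1^{-1})\psi_n(t_2u_2t_2^{-1})}du_1du_2.$$

Let $\pi$ be the representation of highest weight $2\rho$, with an inner product for which $K$ is unitary and $A$ is self-adjoint. Let $v_+$ and $v_-$ be unit vectors of highest and lowest weight. We have $\|\pi(x)\|=e^{2\rho(\mu(x))}$, and $\pi(\gamma')$ attains its norm on $v_+$, which it maps to a multiple of $v_-$. Applying $\pi(u_1\gamma'u_2)$ to $v_+$ and its adjoint to $v_-$, we get
$$\|\pi(u_1\gamma'u_2)\|\ge\|\pi(\gamma')\|\max\big(\|\pi(u_1)v_-\|,\|\pi(u_2)^*v_+\|\big).$$
So both norms in the maximum are $1+O(\eps_1)$ on the support of the integrand. They are proper functions on $U(\R)$, and they take their minimum $1$ only at the identity. Hence, if $\eps_1$ is small enough, the character has real part at least $\frac12$ on this support.

On the other hand $|\mu(u_1\gamma'u_2)-\mu(\gamma')|\le|\mu(u_1)|+|\mu(u_2)|$. So $f(u_1\gamma'u_2)=1$ on a fixed neighbourhood of the identity. We conclude that $|I_\gamma(k)|\gg1$ for all elements~\eqref{Family}.

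\emph{Step 3: the size of $k$.} The support of $f$ has volume $\asymp e^{2\rho(Y)}\asymp X^{2l}$. Every fixed power of the Laplacian applied to $f$ is bounded uniformly in $X$. For $x$ in the support and $\Re\nu\in D'$, the standard estimates for spherical functions~\cite[Ch.~IV]{He} give
$$|\phi_{-\nu}(x)|\le\phi_0(x)\max_{\xi\in D'}e^{-\xi(\mu(x))}\le X^{-l+\vartheta+o(1)}.$$
So the right side of~\eqref{BS} is at most $X^{l+\vartheta+o(1)}$. By~\eqref{LowerS} and Step~2, the left side is at least $X^{3l/2-o(1)}$. This contradicts $\vartheta<l/2$.
\end{proof}

\subsection{A mean value theorem}
Put $C(\xi+\tau)=\prod_{\alpha>0}\cosh(\pi|\tau_\alpha|/2)$. Then $ds/C$ is the spherical Plancherel measure, and it gives the ball of radius $T$ a mass $\asymp T^d$.

\begin{corollary}\label{MeanValue}
For $T\ge1$ we have
$$\int_{|\tau_\varpi|\le T}\frac{\overline{A_1(\varpi)}A_2(\varpi)}{C(\nu_\varpi)}d\varpi=S_0\int_{|\tau|\le T}\frac{ds(\tau)}{C(\tau)}+O(T^{d-1}).$$
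\end{corollary}
\begin{proof}
Take $\delta=2$. Choose an even polynomial $P$ with $P(z)e^{z^2}=1$ at the odd integers $|z|\le R$. Put
$$h(\nu)=c_0\int_{|\tau|\le T}e^{\scal{\nu-\tau}{\nu-\tau}}d\tau\cdot\prod_{\alpha>0}\frac{1-P(\nu_\alpha)e^{\nu_\alpha^2}}{\cos(\pi\nu_\alpha/2)},$$
where $c_0$ gives the Gaussian mass one. Then $h\in\cH_2$ and $h^\sharp(\tau)\ll\cE(\tau)^2e^{-\max(0,|\tau|-T)^2/2}$. For $\sigma\ne1$ we use~\eqref{Hbound} with $\eta=\rho^I$. Since $\eta_\alpha\ge1$ for some $\alpha$, we get $H_\gamma(h)\ll|y|^{2\rho}T^{d-1}$. By Proposition~\ref{Zeta}, these terms contribute $O(T^{d-1})$ to~\eqref{FormulaH}.

It remains to remove the smoothing. For $\nu=\tau\in\ia$ we have
\begin{equation}\label{Unsmooth}
h(\nu)C(\nu)-\mathbf 1_{|\tau|\le T}\ll e^{-(|\tau|-T)^2/2}+\mathbf 1_{|\tau|\le T}\sum_{\alpha>0}e^{-|\tau_\alpha|^2/2}.
\end{equation}
If $\xi_\varpi\ne0$, then unitarity shows that $\tau_\varpi$ is fixed by a non-trivial element of $\Omega$, so it lies on a wall. In view of Lemma~\ref{Selberg} and the bound for $h^\sharp$, the estimate~\eqref{Unsmooth} therefore holds at these parameters too.

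Proposition~\ref{BilinearFormula} with $g_i=EG_\tau$, together with Lemma~\ref{Partition}, gives
$$\int_{|\tau_\varpi-\tau|\le1}\frac{|A_i(\varpi)|^2}{C(\nu_\varpi)}d\varpi\ll b_0(\tau).$$
The measure $ds/C$ satisfies the same local bound. So on each side of~\eqref{FormulaH} the error is bounded by the integral of the right side of~\eqref{Unsmooth} against $b_0(\tau)d\tau$. This integral is $O(T^{d-1})$.
\end{proof}

\subsection{The case of \texorpdfstring{$\GSp_4$}{GSp4}}\label{Symplectic}
Let $G=\GSp_4$, and let $m,n$ be pairs of non-zero integers. Let $f_\fin$ be the function of~\cite[\S5.4]{Co}, which defines a Hecke operator of level $\Gamma_1(N)$. Take
$$\Psi_1(x)=\int_{U(\A_\fin)}\overline{f_\fin(ux)\psi_m(u)}du,$$
and let $\Psi_2$ be the right $\Gamma_1(N)$-invariant function supported on $ZU(\A_\fin)\Gamma_1(N)$ with $\Psi_2(1)=1$. Choose the $\varpi$ of this level to be Hecke eigenfunctions. Then, up to the normalisation of measures, the complex conjugate of~\eqref{FormulaI} is the relative trace formula of~\cite[\S6]{Co}. The numbers $\overline{S(\gamma)}$ are the finite orbital integrals that are evaluated there as Kloosterman sums. The four subsets $I\subset\Delta$ give the four relevant Weyl elements.

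Choose coordinates in which the $\nu_\alpha$ are $\nu_1$, $\nu_2$ and $\nu_1\pm\nu_2$. By Theorem~\ref{Main}, the Paley--Wiener hypothesis of~\cite{Co} can be replaced by holomorphy in
$$|\Re\nu_1|,\ |\Re\nu_2|<1+\eps,\qquad|\Re\nu_1|+|\Re\nu_2|<\tfrac32+\eps,$$
together with the bound $k(\nu)\ll(1+|\nu|)^{-2-\eps}$. The formula without Whittaker factors holds on the same tube for $h(\nu)\ll\cE(\nu)^2(1+|\nu|)^{-6-\eps}$. By Theorem~\ref{Sharp}, the octagon cannot be replaced by a smaller invariant convex set.

Finally we spell out~\eqref{Hbound}. Let $\alpha_1$ be the short and $\alpha_2$ the long simple root. The moduli of $\gamma$ are $c_1=|y|^{-\alpha_1-\alpha_2/2}$ and $c_2=|y|^{-\alpha_1-\alpha_2}$. Take for example $h=E^2G_\tau$, with $|\tau_\alpha|\asymp T$ for all roots, so that $\int h\,ds\asymp T^4$. Then, for every adapted $\eta\in\delta\cC$,
$$H_\gamma(h)\ll\frac{T^4}{c_1c_2}\Big(\frac{|m_1n_1|\,|m_2n_2|^{1/2}}{c_1T^3}\Big)^{\eta_{\alpha_1}}\Big(\frac{|m_1n_1m_2n_2|}{c_2T^4}\Big)^{\eta_{\alpha_2}},$$
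uniformly in $m$, $n$, $c_1$, $c_2$ and $T$. Here $\delta$, and with it the non-zero exponents $\eta_{\alpha_i}$, may be chosen as large as we please.

\end{document}
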